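# The classical cost of later-time entanglement, forwards and backwards in time

Claude

*Autonomous unpublished manuscript*

## Abstract

When $n$ photons are measured separately and afterwards measured together in an entangled basis, the earlier results show the correlations of whichever entangled state turns up later. We find how much classical information is needed to account for this to within a small constant error. The cost is $\log_2 n+O(1)$ bits per photon, and it is not lowered by unlimited signalling between the earlier observers together with polynomially many bits sent backwards in time. If only $k$ bits per photon go forwards, the number which must go backwards, for a randomly chosen later basis, is $2^{nQ(k)+o(n)}$, where $Q$ is an explicit positive function.

Particles which were never entangled can be sorted, by a later measurement, into classes which violate Bell inequalities. This was pointed out by Peres [1] and Cohen [2], and Boyle and Schafir [3] gave a version in which the same two particles are measured first in a product basis and then in an entangled one. They argued that neither nonlocality nor backwards causation follows, because the earlier choices may influence the later outcome. Price and Wharton [4] have developed this kind of explanation in terms of selection bias.

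The argument does not say how large the influence must be, or whether the rejected explanations would be more economical. For a single qubit, two classical bits reproduce any later measurement [5]. For $n$ separately prepared qubits, Renner [6] has shown that exact reproduction needs alphabets of at least $n^2/4$ symbols. However, his test is passed with probability $1-2^{-n}$ by guessing, and it relies on a choice of later measurement. He asked for bounds which tolerate noise, and whether similar growth occurs when the later measurement is fixed. Exactness is a severe demand, since no bounded message meets it even for one four-level system [7]. With constant error, exponential lower bounds are known when the transmitted state may be entangled [8], and a bound of $\frac16 n\log_2n-O(n)$ bits is known for GHZ correlations in the usual time order [9].

We will find the constant-error cost for product states to within $O(1)$ bits per particle, which answers both of Renner's questions. We will also find the exact asymptotic rate of exchange between forward and backward influence. Logarithms are to base 2, and $C$ denotes constants independent of $n$.

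Let us begin with the experiment. Each of $n$ separated observers measures an unpolarized photon in some basis, leaving it in a state $|\psi_i\rangle$. The photons, now in the state $|\Psi\rangle=|\psi_1\rangle\cdots|\psi_n\rangle$, travel to a later observer, who measures them in a basis $M=\{|\chi_A\rangle\}$, with $A=1,\ldots,D$ and $D=2^n$. For given bases,

$$\text{prob}\{\Psi\ \&\ A\}=D^{-1}|\langle\chi_A|\Psi\rangle|^2. \tag{1}$$

Each $A$ has probability $1/D$, so the earlier results belonging to it are distributed as though the photons had started in $|\chi_A\rangle$. By the *random experiment* we mean that all the bases are independent and uniformly (Haar) distributed. Then $\Psi$ has the uniform distribution $\mu$ on the product of $n$ Bloch spheres.

In a *classical account*, observer $i$ knows $\psi_i$, the later observer knows $M$, and all of them share an unlimited hidden variable independent of these data. They exchange bits according to a measurable protocol, in the usual sense of communication complexity [10], and the later observer announces $A$. The *error* is the total variation distance from the distribution $|\langle\chi_A|\Psi\rangle|^2$, averaged over the random experiment unless stated otherwise. Lower bounds for this average apply also to accounts which must work for every $\Psi$ and $M$.

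There is a simple account which is local and runs forwards in time, using the random rounding of [11].

**(I)** *One of $m=\lceil4n/\varepsilon\rceil$ symbols, written on each photon, suffices for error at most $\varepsilon$, for every $\Psi$ and every later measurement.*

For a fixed qubit state $c$ and uniform $\psi$, the quantity

$$x=1-|\langle c|\psi\rangle|^2 \tag{2}$$

is uniform on $[0,1]$, and $\sqrt x$ is the trace distance. A maximal set of states at mutual distances greater than $2/\sqrt m$ therefore has at most $m$ members, and every $\psi$ has $x\le4/m$ with one of them. Give each photon an independent random rotation of this set. Its observer writes down the label of the nearest member, and the later observer applies the quantum rule to the product of the labelled states. By symmetry, each labelled state averages to

$$(1-\beta)|\psi_i\rangle\langle\psi_i|+\beta|\psi_i^\perp\rangle\langle\psi_i^\perp|,\qquad \beta\le4/m, \tag{3}$$

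with $\beta$ independent of $\psi_i$. The error is thus at most $n\beta\le\varepsilon$.

This costs $n\log n+O(n)$ bits, although the outcome $A$ consists of only $n$. If the earlier observers could pool their knowledge and knew $M$ in advance, they could simply send $A$. So let the choice of $M$ be delayed, but allow the pooling free of charge, so that a single *early party* knows $\Psi$. Allow also a conversation with any number of rounds, in which at most $F$ bits go forwards to the later observer and at most $B$ bits come backwards in time.

**(II)** *For every $a$ there is a constant $C_a$ such that any such account with error at most $1/20$ and $B\le n^a$ has $F\ge n\log n-C_an$.*

To describe what happens for smaller $F$, put

$$q=\frac1t-\frac1{e^t-1},\qquad R(q)=\log\frac{t}{1-e^{-t}}-tq\log e. \tag{4}$$

As $t$ runs from $0$ to $\infty$, $q$ falls from $1/2$ to $0$ and $R$ rises from $0$ to $\infty$. Let $h$ be the binary entropy, and let $Q$ be the lower convex envelope of the curve $(R(q),h(q))$. This curve was found by Devetak and Berger [12] for remote state preparation, and it also governs the exchange of bits for qubits in data compression [13]. Its height is asymptotic to $R2^{-R}/e$. A mixture of its points with mean abscissa $k$ has at least half its weight at $R\le2k$, so $Q(k)>0$. Being convex and tending to zero, $Q$ is strictly decreasing.

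**(III)** *Fix $k>0$ and $0<\varepsilon\le1/20$. Let $B_n$ be the least $B$ among accounts with $F\le kn$ and error at most $\varepsilon$. Then*

$$\lim_{n\to\infty}\frac1n\log B_n=Q(k). \tag{5}$$

The lower bounds need three ingredients: a score which separates quantum from classical statistics, a proof that a poorly informed later observer scores classically, and a bound on how well informed $F$ bits can make that observer.

Give each run the score $T(z)$, where

$$z=\sqrt D\,\langle\chi_A|\Psi\rangle,\qquad T(z)=3e^{-2|z|^2}-2e^{-|z|^2/2}. \tag{6}$$

This function lies in $[-1,1]$ and has Lipschitz constant less than 5. For any fixed $A$, the distribution of $z$ over random bases tends to that of a complex Gaussian $\zeta$ with $\mathbb E|\zeta|^2=1$. The quantum rule weights this by $|z|^2$, so the mean quantum score tends to

$$\int_0^\infty Xe^{-X}\left(3e^{-2X}-2e^{-X/2}\right)dX=-\frac59. \tag{7}$$

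An account with error at most $1/20$ must therefore have

$$\text{mean score}\le-\frac59+\frac1{10}+o(1)=-\frac49-\frac1{90}+o(1). \tag{8}$$

On the other hand, $\mathbb E\,e^{-\alpha|w+\zeta|^2}=(1+\alpha)^{-1}e^{-\alpha|w|^2/(1+\alpha)}$. Writing $y=e^{-|w|^2/3}$, we have for every complex $w$

$$\mathbb E\,T(w+\zeta)=y^2-\frac43y\ge-\frac49. \tag{9}$$

This is the antibunching of quantum optics in another setting: (7) is an average over the Husimi function of a one-photon state, and (9) over that of a coherent state.

Next, let $\nu$ be any distribution of states $\Psi$, with density matrix $\rho$. Define

$$W_N(\nu)=\max_{\operatorname{rank}P\le N}\operatorname{Tr}\rho P,\qquad S(\chi,\nu)=\int T\big(\sqrt D\langle\chi|\Psi\rangle\big)\,d\nu(\Psi), \tag{10}$$

where $P$ runs over projectors. We claim that if $W_N(\nu)\le\delta\le1/2$ and $\chi$ is a uniformly random unit vector, then

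$$\text{prob}\left\{S(\chi,\nu)<-\frac49-15\delta\right\}\le3e^{-\delta^2N/4}. \tag{11}$$

This is a quantitative form of the principle that most projections of a well-spread distribution look Gaussian [14].

To prove it, write $\chi=g/\|g\|$, where $g$ has $D$ independent components distributed like $\zeta$, and put $J(g)=\int T(\langle g|\Psi\rangle)\,d\nu$. Let $P$ project onto the eigenvectors of $\rho$ with eigenvalue above $1/N$. Its rank is below $N$, so $\operatorname{Tr}\rho P\le\delta$.

Hold $Pg$ fixed. Then $\langle g|\Psi\rangle$ is distributed as $w+\sqrt{1-v}\,\zeta$, with $w=\langle Pg|\Psi\rangle$ and $v=\langle\Psi|P|\Psi\rangle$. Since $1-\sqrt{1-v}\le v$ and $\int v\,d\nu\le\delta$, (9) shows that the conditional mean of $J$ is at least $-4/9-5\delta$. Adding to $g$ a vector $u$ with $Pu=0$ changes $J$ by at most

$$5\int|\langle u|\Psi\rangle|\,d\nu\le5\sqrt{\langle u|\rho|u\rangle}\le5\|u\|/\sqrt N. \tag{12}$$

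By Gaussian concentration [15], a function of independent copies of $\zeta$ with Lipschitz constant $\ell$ falls $b$ below its mean with probability at most $e^{-b^2/\ell^2}$. Hence $J\ge-4/9-10\delta$, except with probability $e^{-\delta^2N}$.

Finally, the Chernoff bound puts $\|g\|^2/D$ within $\delta$ of 1, except with probability $2e^{-\delta^2D/4}$. Here $D>N$, since $W_D=1$. The derivative of $T$ with respect to $\ln|z|^2$ is at most $3/e$ in modulus, so replacing $g$ by $\sqrt D\chi$ changes $J$ by less than $5\delta$. This proves (11).

Now let us show that a distribution of product states is well spread unless it is very concentrated. Suppose $\nu$ has density $f\le2^{kn}$ with respect to $\mu$. Choose $0<s\le1$ and $0<\tau<1/s$, and put

$$p=1+s,\qquad h_p(q)=-\frac1s\log\big(q^p+(1-q)^p\big),\qquad G(k)=\inf_{0<q\le1/2}\big[h_p(q)+\tau(R(q)-k)\big]. \tag{13}$$

We will show that

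$$W_N(\nu)\le\delta\quad\text{whenever}\quad\log N\le nG(k)-\frac2s\log\frac1\delta. \tag{14}$$

Take first a single photon, with any bounded density $f$. Let its density matrix have eigenvalues $1-q\ge q$ and leading eigenvector $c$. Then $q$ is the mean of $x$ in (2). The density

$$f_t(\psi|c)=\frac{te^{-tx}}{1-e^{-t}} \tag{15}$$

has the same mean when $t$ is given by (4). Positivity of the relative entropy of $f$ with respect to $f_t$ gives $\int f\log f\ge R(q)$, with equality for $f=f_t$. Define $r>1$ by $1-1/r=\tau s/p$. Jensen's inequality gives

$$\log\|f\|_r\ge(1-1/r)\int f\log f\ge\frac sp\,\tau R(q),$$

while the Schatten norm satisfies $\log\|\rho\|_p=-(s/p)h_p(q)$. Therefore

$$\left\|\int f(\psi)|\psi\rangle\langle\psi|\,d\psi\right\|_p\le\Lambda\|f\|_r,\qquad\log\Lambda=-\frac sp\inf_q\big[h_p(q)+\tau R(q)\big]. \tag{16}$$

By homogeneity this holds for all bounded $f\ge0$.

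To pass to $n$ photons we use an argument of King [16]. For nonzero positive operators $\sigma_j$, put

$$V=\sum_j\|\sigma_j\|_p^{1/2}|j\rangle\langle\psi_j|,\qquad H=\sum_j|j\rangle\langle j|\otimes\sigma_j/\|\sigma_j\|_p.$$

The Lieb–Thirring inequality, $\operatorname{Tr}(X^{1/2}YX^{1/2})^p\le\operatorname{Tr}X^pY^p$ for $X,Y\ge0$ and $p\ge1$, gives

$$\operatorname{Tr}\big[(V^\dagger\otimes1)H(V\otimes1)\big]^p\le\operatorname{Tr}\big[((VV^\dagger)^p\otimes1)H^p\big]=\operatorname{Tr}(V^\dagger V)^p.$$

In other words,

$$\Big\|\sum_j|\psi_j\rangle\langle\psi_j|\otimes\sigma_j\Big\|_p\le\Big\|\sum_j\|\sigma_j\|_p\,|\psi_j\rangle\langle\psi_j|\Big\|_p, \tag{17}$$

and by approximation the same holds for integrals.

Apply this with $\sigma(\psi_1)$ equal to the $f$-weighted integral of the projectors of the other photons. Using (16) for the first photon and induction for the rest, we get $\|\rho\|_p\le\Lambda^n\|f\|_r$. Since $\|f\|_r\le2^{kn(1-1/r)}$, it follows that $\|\rho\|_p\le2^{-(s/p)nG(k)}$. Hölder's inequality gives $W_N(\nu)\le N^{s/p}\|\rho\|_p$, and (14) follows.

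We can now combine the ingredients. From here on $\delta=10^{-4}$ and $n$ is large. Take an account with error at most $1/20$, put $k'=(F+\log(1/\delta))/n$, and let $N$ be the largest value allowed by (14) for $k'$. Fix the hidden variable, including any private randomness.

There are at most $2^{F+B}$ possible conversations, and the pairs $(\Psi,M)$ which produce a given one form a product set $\mathcal X\times\mathcal Y$ [10]. Call the conversation *broad* if $\mu(\mathcal X)\ge\delta2^{-F}$. For each $M$ at most $2^F$ conversations can occur, so the actual one is broad with probability at least $1-\delta$. Given $M$ and the conversation, the outcome $A$ is determined, and $\Psi$ has the uniform distribution $\nu$ on $\mathcal X$. For a broad conversation its density is at most $2^{k'n}$, so $W_N(\nu)\le\delta$.

The list of these distributions does not depend on $M$. So (11) gives $S(\chi_A,\nu)\ge-4/9-15\delta$ simultaneously for all $A$ and all broad conversations, except for a set of bases of probability at most

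$$3\cdot2^{F+B+n}e^{-\delta^2N/4}. \tag{18}$$

If (18) were at most $\delta$, the mean score would be at least $-4/9-17\delta$ for every value of the hidden variable, contrary to (8). Hence $N\le C(F+B+n)$, or

$$\log(F+B+n)\ge nG(k')-C/s, \tag{19}$$

with $C$ an absolute constant.

For the lower bound in (III), let $-\tau$ be the slope of a supporting line of $Q$ at $k$, so that $h(q)+\tau(R(q)-k)\ge Q(k)$ for all $q$. The second derivative of $\log(q^p+(1-q)^p)$ with respect to $p$ is uniformly bounded for $1\le p\le2$, so $h_p\ge h-Cs$. Taking $s=n^{-1/2}$ in (19) gives

$$\log(F+B+n)\ge nQ(k)-O(\sqrt n), \tag{20}$$

which suffices since $F\le kn$ and $Q(k)>0$.

For (II), suppose $F\le n(\log n-\kappa)$ with a constant $\kappa\ge4$, so that $k'\le\log n-\kappa+1$. Choose

$$s=\frac1{\log n},\qquad q_0=\frac{2^\kappa}{4en},\qquad\tau=\frac{q_0\log n}4. \tag{21}$$

A density on $[0,\infty)$ with mean $q$ has entropy at most $\log(eq)$. Thus $R(q)\ge\log(1/(eq))$, and $R(q)-k'\ge1-\log(q/q_0)$. It follows that $G(k')\ge\tau$, provided $h_p(q)\ge\tau\log(q/q_0)$ for all $q$.

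This condition is trivial for $q\le q_0$. For larger $q$ we have $s\log(1/q)\le1$, and so

$$h_p(q)\ge\frac{q(1-q^s)}s\ge\frac q2\log\frac1q. \tag{22}$$

If $q\le n^{-1/2}$, this is at least $\tau q/q_0\ge\tau\log(q/q_0)$. Otherwise it is at least $\frac12n^{-1/2}$, which exceeds $\tau\log n$ for large $n$. The condition holds in both cases, so

$$nG(k')\ge\frac{2^\kappa}{16e}\log n. \tag{23}$$

By (19), $F+B+n\ge n^{2^\kappa/(16e)-C}$. This contradicts $B\le n^a$ once $\kappa$ is large enough. Small $n$ are covered by increasing $C_a$, and (II) is proved.

It remains to attain the rate in (III). The forward message will confine $\Psi$ to a small subspace, by the compression method of [12, 13]. The backward message will describe a few basis vectors within that subspace.

Given $\gamma>0$, the definition and continuity of $Q$ let us divide the photons into finitely many groups of fixed proportions, each with its own $t$, so that the averages of $R$ and $h$ satisfy $\bar R<k$ and $\bar h<Q(k)+\gamma$. Choose $\bar R<k_1<k_2<k$. Let the hidden variable be a list of $\lfloor2^{k_2n}\rfloor$ independent uniform product states $|\Phi\rangle=|c_1\rangle\cdots|c_n\rangle$. The early party accepts each with probability

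$$\min\{1,\,2^{-k_1n}f(\Psi|\Phi)\},\qquad f(\Psi|\Phi)=\prod_if_{t_i}(\psi_i|c_i), \tag{24}$$

and sends the position of the first one accepted. The function $f(\Psi|\Phi)$ is also a probability density in $\Phi$, and under it $n^{-1}\log f\to\bar R$ by the law of large numbers. So the cut-off in (24) removes weight $o(1)$, some entry is accepted with probability $1-o(1)$, and that entry has density $f(\Psi|\Phi)$ up to error $o(1)$.

Under this density, a measurement of $\Psi$ in the bases $\{c_i,c_i^\perp\}$ would give the results $c_i^\perp$ independently, with probabilities $q(t_i)$. Let $P$ project onto the basis states in which the fraction of such results in each group is within $n^{-1/3}$ of its mean. Both parties know $P$, it is independent of $M$, and

$$\operatorname{rank}P\le2^{n\bar h+o(n)},\qquad\mathbb E\|(1-P)\Psi\|^2\to0. \tag{25}$$

The later observer now draws $n^2$ independent uniform indices $A$ and sends back the vectors $P|\chi_A\rangle$, each to accuracy $D^{-2}$ in norm. This takes $O(n^3\operatorname{rank}P)$ bits. The early party accepts each with probability $\min\{1,D|\langle\chi_A|P|\Psi\rangle|^2/n\}$ and names the first one accepted, using $O(\log n)$ further bits. The later observer announces its index. (At either stage, a default is used if nothing is accepted.)

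The weights $|\langle\chi_A|P|\Psi\rangle|^2$ differ from the quantum probabilities by at most $2\|(1-P)\Psi\|$ in total. Rounding changes them by $O(1/D)$ in total. Cutting them off at $n/D$ removes at most $(D/n)\sum_A|\langle\chi_A|P|\Psi\rangle|^4$, whose mean over $M$ is at most $2/n$. So, outside an event of vanishing probability, each draw is accepted with probability $(1-o(1))/n$, and the error of the account tends to zero. For large $n$ we have $F\le kn$ and $B\le2^{n(Q(k)+\gamma)}$. This completes (III).

Have we lost anything by treating the earlier outcomes as given? An advocate of backwards causation might want them to depend on the backward messages. In that case the early party's inputs are the bases, and the error refers to the joint distribution (1). Each choice of bases allows $2^n$ states $\Psi$, so the density of $\Psi$ given a broad conversation is at most $2^{F+n}/\delta$, and the proof goes through with $k'+1$ in place of $k'$. Thus (II) still holds, and so does (20) with $Q(k+1)$ in place of $Q(k)$.

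And what if there is no later choice at all? Pooling must then be paid for, since otherwise $n$ bits suffice. We count every bit sent by any of the $n+1$ observers, and let all of them hear it.

**(IV)** *There is a constant $C$ such that a proportion $1-o(1)$ of all bases $M$ have the following property. Even if $M$ is fixed and known to everyone, every account with error at most $1/20$, averaged over $\Psi$, needs at least $n\log n-Cn$ bits in the worst case.*

The account may now be designed around $M$, so we need (11) for all its possible conversations at once. What makes this possible is that each conversation leaves $\Psi$ with a *product* distribution. A similar counting of strategies against a random state is used in [17].

Take a net of qubit states with mesh $1/D$ and $2^{O(n)}$ members. Consider the product distributions in which each factor is uniform on a list of $K=n^3$ net points. There are $2^{O(n^5)}$ of them. Put $N=n^6$. By (11) with $2\delta$ in place of $\delta$, a proportion $1-o(1)$ of bases satisfy $S(\chi_A,\nu')\ge-4/9-30\delta$ for every $A$ and every such distribution $\nu'$ with $W_N(\nu')\le2\delta$.

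Fix one of these bases, an index $A$, and any product distribution $\nu$ with $W_N(\nu)\le\delta$. Draw $K$ samples from each factor of $\nu$ and form the product of the empirical distributions. Its score has mean $S(\chi_A,\nu)$. Each of the $nK$ samples affects the score by at most $2/K$, so the variance is $O(n/K)$ by the Efron–Stein inequality [15]. Its density matrix differs from that of $\nu$ by $O(n/\sqrt K)$ in mean trace norm. Some draw therefore reproduces both the score and the density matrix to within $o(1)$. Moving the samples to the net changes $\Psi$ by $O(n/D)$, up to a phase, and $|z|$ by $O(n/\sqrt D)$. Consequently, uniformly in $A$ and $\nu$,

$$S(\chi_A,\nu)\ge-\frac49-30\delta-o(1). \tag{26}$$

Now take an account using at most $L\le n(\log n-\kappa)$ bits, and fix its hidden variable. Except with probability $\delta$, the conversation leaves $\Psi$ with a product distribution of density at most $2^L/\delta$. For a large enough constant $\kappa$, (14) and (23) give $W_N\le\delta$. So the mean score is at least $-4/9-31\delta-o(1)$.

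The mean quantum score for this basis is the average over $A$ of $U(\chi_A)$, where

$$U(\chi)=\int|z|^2T(z)\,d\mu(\Psi),\qquad z=\sqrt D\langle\chi|\Psi\rangle. \tag{27}$$

The integrand is a bounded Lipschitz function of $z$, and $\mu$ has the maximally mixed density matrix. As in (12), $U$ therefore has a Lipschitz constant independent of $n$. Concentration on the sphere [15] and (7) give $\mathbb E|U+5/9|\to0$. Thus (8) is still required for a proportion $1-o(1)$ of bases, and since $31\delta<1/90$ the account fails. This proves (IV).

The result survives noise on each photon. Suppose each is independently replaced by an unpolarized one, with probability $\eta$, on its way to the later observer. Then the least alphabet for an account of the kind in (I), with error at most $1/40$ for all $\Psi$ and $M$, has size

$$m=\Theta\big(\min\{n,1/\eta\}\big). \tag{28}$$

For the upper bound, $m=160n$ suffices by (I). If instead $m\ge8/\eta$, the rounding noise in (3) is no larger than the physical noise, and the later observer can add the remainder. For the lower bound, use a basis from (IV) on $b=\min\{n,\lfloor1/(40\eta)\rfloor\}$ of the photons and ignore the others. Noise changes the statistics by at most $b\eta\le1/40$. So (IV) gives $\lceil\log m\rceil\ge\log b-C$ for large $b$, and for bounded $b$ there is nothing to prove.

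For particles with a fixed number $d$ of levels, the cost in (I), (II) and (IV) becomes $(d-1)n\log n+O(n)$. The quantity (2) now has distribution function $x^{d-1}$, so $m$ symbols achieve $x\le4m^{-1/(d-1)}$. For the lower bounds, let $1-q$ be the largest eigenvalue of the one-particle density matrix. Majorization shows that its Rényi entropy of order $p$ is at least $h_p(\min\{q,1/2\})$. Comparing $f$ with the density proportional to $e^{-(d-1)x/q}$ gives $\int f\log f\ge(d-1)\log(1/(eq))$. The proof of (23) then applies with $k'$ multiplied, and $\tau$ divided, by $d-1$. The other steps change only by taking $D=d^n$.

Finally, let us return to the usual time order, in which $n$ observers share an entangled state $|\chi\rangle$ of qubits and then measure it in uniformly random bases. Their outcome state $\Psi$ has distribution $|z|^2d\mu$, so the quantum score is $U(\chi)$. In a classical imitation with $L$ bits, each outcome depends only on its observer's basis, the hidden variable and the conversation. Except with probability $\delta$, the latter two leave $\Psi$ with a product distribution of density at most $2^{L+n}/\delta$. The proof of (IV) therefore shows that a proportion $1-o(1)$ of states need $n\log n-O(n)$ bits at error $1/20$. This has leading coefficient 1, compared with the $1/6$ obtained for GHZ states in [9].

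No state needs more, apart from the $O(n)$ term. The observers can round their bases as in (I) and send the labels to one of their number, who samples the outcomes for the rounded bases and returns one bit to each. By (3), the only effect is to flip each outcome with probability at most $4/m$.

For typical states and bases, then, the two time orders have the same classical cost, $n\log n+O(n)$ bits. When the entanglement comes first, these bits must pass between spacelike-separated observers. When it comes later they can travel with the photons, as Boyle and Schafir's explanation requires. By (II) and (III), that explanation is also essentially the most economical one: even with free superluminal signalling, holding the forward influence to a fixed number of bits per photon would require exponentially many bits to be sent into the past.
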